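\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmn}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Base Change for Crystalline and Semistable Periods}
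\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Bellovin's conjecture that the crystalline and semistable periods of a rigid analytic family of $p$-adic Galois representations commute with flat base change, so that they form coherent sheaves. The base may be non-reduced, and nothing is assumed about the Hodge--Tate--Sen weights or the eigenvalues of Frobenius. Over an irreducible base, we deduce that periods or triangulations which exist at the points of one open subset exist at every point. We also show by an example of rank two that flat base change for de Rham periods, which has been asserted in the literature, is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $K$ be a finite extension of $\Qp$. Fontaine's theory attaches spaces of crystalline, semistable, and de Rham periods to a $p$-adic representation of $G_K$. Representations that come from geometry have a full set of de Rham periods, but a typical member of a $p$-adic family has only a few. For instance, an overconvergent eigenform of finite slope and non-integral weight gives a representation of dimension two with one crystalline period, on which Frobenius acts by the $U_p$-eigenvalue \cite{kisin}. This paper concerns the way such partial sets of periods vary.

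Let $A$ be an affinoid $\Qp$-algebra. A \emph{family} over $A$ is a finite projective $A$-module $V$ with a continuous $A$-linear action of $G_K$. For $*\in\{\cris,\st,\dR\}$, its module of periods is
\[D_*(V)=\big((A\ho_{\Qp}\mathbf{B}_*)\otimes_AV\big)^{G_K}.\]
We follow the conventions of Bellovin \cite{bell}; in particular, the first two functors are defined using $\mathbf{B}_{\max}$. For a map $A\to B$ of affinoid algebras we write $V_B=V\otimes_AB$, and there is a natural map
\begin{equation}\label{eqn:bc}
D_*(V)\otimes_AB\longrightarrow D_*(V_B).
\end{equation}

This map is not always an isomorphism, since one fiber can have more periods than its neighbors. Bellovin conjectured that for $*\in\{\cris,\st\}$ it is an isomorphism whenever $B$ is flat over $A$ \cite[\S1.1 and \S4]{bell}. For an affinoid subdomain, this is a statement of analytic continuation. It says that a period defined on an arbitrarily small open set is a linear combination of periods defined on all of $\Sp A$.

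\subsection{Related work}

Base change was known in two situations. The first is that of a family which is crystalline or semistable, so that it has a full set of periods. This was treated by Berger and Colmez \cite{bc} over reduced bases and by Bellovin \cite{bell} in general.

In the second, the eigenvalues of Frobenius are given in advance as functions on the whole base. Kisin \cite{kisin} continued a crystalline period whose eigenvalue is a given unit $\alpha\in A^\times$, and his method was developed by Bella\"iche--Chenevier \cite{bch} and Liu \cite{liutri}. The finiteness theorem of Kedlaya, Pottharst, and Xiao \cite{kpx} implies that $D_\cris(V)^{\varphi=\alpha}$ commutes with flat base change, as Bellovin points out. Liu \cite{liust} continued semistable periods that are killed by a given polynomial in $\varphi$. Likewise, the global triangulation theorems of \cite{kpx,liutri} start from parameters defined on the whole base. None of these results applies to a period on a subdomain whose eigenvalue is only known to exist on that subdomain.

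For de Rham periods, flat base change is stated as a theorem in \cite[Proposition 4.3.7]{bell}. Diao and Liu \cite{dl} invoke it in their proof that the eigencurve is proper, in order to show that a Frobenius eigenvalue cannot vanish at the center of a disc. It is quoted again in Zhu's extension of their method to Hilbert modular forms \cite{zhu}. We give a counterexample below, and Corollary \ref{coro:unit} supplies the required non-vanishing by another route. The properness of the eigencurve also has an independent proof due to Ye \cite{ye}.

\subsection{Statement and discussion of main results}

Our first result is the conjecture. Write $\mathcal{Q}(A)$ for the set of monic polynomials in $A[Y]$ whose constant term is a unit.

\begin{thmn}\label{main1}
Let $V$ be a family over an affinoid $\Qp$-algebra $A$, and let $*\in\{\cris,\st\}$.
\begin{enumerate}[{\normalfont (a)}]
\item The $A$-module $D_*(V)$ is finitely generated, and it is killed by $Q(\varphi)$ for some $Q\in\mathcal{Q}(A)$.
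\item The map \eqref{eqn:bc} is an isomorphism for every flat map $A\to B$ of affinoid algebras.
\end{enumerate}
Consequently, for a family $V$ on any rigid space, $U\mapsto D_*(V(U))$ is a coherent sheaf.
\end{thmn}

The finite generation in (a) is already in \cite{bell}, and our argument reproves it. The underlying result, Theorem \ref{thm:invariants}, holds for every family of $(\varphi,\Gamma)$-modules, whether or not it comes from Galois representations.

We next compare a family with its fibers. The notion of a \emph{thin} set is given in Definition \ref{defin:thin}. It is a countable union of sets that are locally of positive codimension, and it contains no nonempty open set. The following statement summarizes Theorems \ref{thm:fibers} and \ref{thm:flags}.

\begin{thmn}\label{main2}
Let $V$ be a family on a reduced irreducible rigid space $X$.
\begin{enumerate}[{\normalfont (a)}]
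\item Let $*\in\{\cris,\st\}$, and let $\mu$ be the generic rank of the $\OO_X$-module $D_*(V)$. Then $\dim_{\kappa(x)}D_*(V_x)\ge\mu$ for every $x\in X$, with equality outside a thin set.
\item Either $V_x$ is trianguline for every $x\in X$, or the trianguline points meet each affinoid open of $X$ in a thin set.
\end{enumerate}
\end{thmn}

Thus, if the fibers over some nonempty open set have $k$ independent crystalline periods, or are trianguline, then the same is true of every fiber. No relation between the periods at different points is assumed. Zariski density would not be enough: the character $\eta$ of Section \ref{sec:dr} is crystalline at a countable Zariski dense set of points of a disc, and nowhere else. Under a bound on the periods, it does suffice that the points accumulate somewhere (Corollary \ref{coro:interp}).

De Rham periods behave differently.

\begin{thmn}\label{main3}
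Let $K=\Qp$, $A=\Qp\langle w\rangle$, and $B=A\langle(w^p-w)^{-1}\rangle$. There is a family $V$ of rank two over $A$ such that $D_\dR(V)=0$, while $D^+_\dR(V_B)$ is free of rank one over $B$. In particular, neither $D_\dR$ nor $D_\dR^+$ commutes with restriction to affinoid subdomains.
\end{thmn}

\subsection{Method of proof}

A comparison theorem of Bellovin reduces the conjecture to flat base change for the invariants $M^\Gamma$ of a $(\varphi,\Gamma)$-module $M$. By \cite{kpx}, the part of $M^\Gamma$ killed by a given $Q\in\mathcal{Q}(A)$ commutes with flat base change. The problem is to find $Q$ without knowing that any global period exists.

We construct $Q$ from the fibers. Suppose that $A$ is a domain. The pairs $(x,\lambda^{-1})$, where $\lambda$ is an eigenvalue of $\varphi$ on $M_x^\Gamma$, form a closed analytic subset of $\Sp A\times\mathbf{A}^1$ with finite fibers. After Noether normalization, its components of full dimension are cut out by an entire series. Because the fibers are finite, this series is a polynomial, and $Q$ is its reciprocal polynomial.

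The main point is that $Q(0)$ is a unit. A period whose eigenvalue has valuation $h$ solves a differential equation of some fixed size $m$, and its dominant Laurent monomial on a fixed circle has degree comparable to $h$. We show that such an equation cannot have $m+1$ very good approximate solutions whose dominant degrees are distinct and small. It follows that $m+1$ points carrying eigenvalues with widely spaced valuations, all at most $h$, cannot lie much closer together than $h^{-m}$. Near a zero of $Q(0)$, one would find such points at distances exponentially small in $h$. The argument needs no non-Liouville condition on the weights.

\section{Frobenius eigenvalues in families}\label{sec:eigen}

We first collect some facts from rigid geometry and recall the finiteness theorem of \cite{kpx}. We then prove the estimate for nearby points and use it to construct the polynomial $Q$ in Theorem \ref{thm:integral}.

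\subsection{Commutative algebra and rigid geometry}

Affinoid algebras and rigid spaces are over $\Qp$, and points are classical points. A \emph{geometric point} of $\Sp A$ is a $\Qp$-algebra map $A\to\Qpb$. We normalize $v(p)=1$ and $|p|=p^{-1}$. We use the basic properties of affinoid algebras from \cite{bgr} freely.

The following is a variant of a notion of Berger and Chenevier \cite[\S4]{bech}.

\begin{defin}\label{defin:thin}
Let $X$ be a reduced rigid space of pure dimension $n$. A subset $S\subseteq X$ is \emph{sparse} if every point of $X$ has an affinoid neighborhood $U$ such that $S\cap U$ lies in a Zariski closed subset of $U$ of dimension less than $n$. Equivalently, $S\cap U$ lies in the zero locus of a nonzerodivisor of $\OO(U)$. These neighborhoods need not form an admissible cover. A countable union of sparse sets is \emph{thin}.
\end{defin}

\begin{lem}\label{lem:sparse}
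Let $X=\Sp A$ and $X'$ be reduced affinoids of pure dimension $n$.
\begin{enumerate}[{\normalfont (a)}]
\item Images and preimages of sparse sets under a finite map $\pi:X'\to X$ are sparse.
\item A thin subset of $X$ contains no nonempty affinoid subdomain.
\item Let $B$ be a flat affinoid $A$-algebra, and let $C$ be a finite $B$-algebra that embeds, as a module, in a finite free $B$-module. Then no nonempty affinoid subdomain of $\Sp C$ maps into a sparse subset of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Under a finite map, images and preimages of Zariski closed sets of dimension less than $n$ are again of this form. Moreover, given neighborhoods of the points of $\pi^{-1}(x)$, the preimage of a sufficiently small neighborhood of $x$ is a disjoint union of affinoids, each contained in one of them. This proves (a).

For (b), by (a) and Noether normalization it suffices to show that the unit polydisc of dimension $n$ is not thin. A nonzero convergent power series does not vanish on a nonempty open subset of $\Zp^n$, so a sparse set meets $\Zp^n$ in a nowhere dense set. Now apply Baire's theorem.

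For (c), suppose that a nonempty subdomain $U$ maps into a sparse set $S$. Choose an affinoid neighborhood $\Sp A_1$ of a point in the image of $U$, and a nonzerodivisor $f\in A_1$ vanishing on $S\cap\Sp A_1$. Let $\Sp B_1$ and $\Sp C_1$ be the preimages of $\Sp A_1$. Since $B_1$ is flat over $B$, the module $C_1=C\otimes_BB_1$ embeds in a free $B_1$-module. Also $B_1$ is flat over $A_1$, as one checks on completed local rings. Hence $f$ is a nonzerodivisor on $C_1$, and so on the nonzero flat $C_1$-algebra $\OO(U\cap\Sp C_1)$. But $f$ is nilpotent in this algebra, since it vanishes at every point.
\end{proof}

\begin{lem}\label{lem:devissage}
A Noetherian ring $B$ has a finite filtration by ideals in which each graded piece embeds in a finite free $B/\mathfrak{q}$-module for some associated prime $\mathfrak{q}$ of $B$.
\end{lem}

\begin{proof}
By primary decomposition, $B$ embeds in a finite sum of finite modules $N$, each having a single associated prime $\mathfrak{q}$, which is associated to $B$. Filter $N$ by the kernels of the maps $N\to N_\mathfrak{q}/\mathfrak{q}^iN_\mathfrak{q}$. This filtration is finite. Its graded pieces are finite torsion-free $B/\mathfrak{q}$-modules, so they embed in finite free ones. Take the induced filtration on $B$.
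\end{proof}

The next result is close to the theory of Fredholm hypersurfaces of Coleman--Mazur \cite[\S1]{cm} and Conrad \cite[\S4]{con}. Let $T$ be the Tate algebra in $n$ variables, and let $y$ be the coordinate on $\mathbf{A}^1$.

\begin{prop}\label{prop:fredholm}
Let $Z\subseteq\Sp T\times\mathbf{A}^1$ be a closed analytic subset that is disjoint from $\{y=0\}$ and has finite fibers over $\Sp T$. There is a polynomial $F\in1+yT[y]$ with the following properties.
\begin{enumerate}[{\normalfont (a)}]
\item The zero locus of $F$ is contained in $Z$.
\item For each $j\ge0$, the image in $\Sp T$ of $Z\cap\{F\ne0,\ |y|\le p^j\}$ is sparse.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $T^{(j)}=T\langle p^jy\rangle$ is a Tate algebra, hence a unique factorization domain. Write
\[Z\cap\Sp T^{(j)}=\{f_j=0\}\cup W_j,\]
where $f_j$ is squarefree and $W_j$ is Zariski closed of dimension less than $n$. The restriction of $f_j$ to $y=0$ has no zeros, so we may assume that $f_j\equiv1\bmod y$.

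Affinoid subdomains of reduced affinoids are reduced, so $f_{j+1}$ remains squarefree in $T^{(j)}$. It cuts out the $n$-dimensional part of $Z\cap\Sp T^{(j)}$. Thus $f_{j+1}=u_jf_j$ for a unit $u_j\equiv1\bmod y$ of $T^{(j)}$. By the description of units in a Tate algebra, $u_j-1$ has Gauss norm less than $1$ in $T^{(j)}$. Being divisible by $y$, it has norm less than $p^{k-j}$ in $T^{(k)}$ for $k\le j$. Therefore the $f_j$ converge to an entire series $F=1+\sum_{i\ge1}a_iy^i$, which is a unit multiple of $f_k$ in each $T^{(k)}$. This series satisfies (a).

By Lemma \ref{lem:sparse}(b), there is a point of $\Sp T$ at which none of the nonzero $a_i$ vanishes. The specialization of $F$ at this point is an entire function with finitely many zeros, so it is a polynomial by the theory of Newton polygons. Hence $F$ is a polynomial.

For (b), we show that $W_j$ has sparse image. Since $W_j$ misses $\{y=0\}$, its ideal contains an element $g=\sum g_i(p^jy)^i$ with $g_0=1$. Fix $b\in\Sp T$, and let $k$ be the largest index for which $|g_k(b)|$ is maximal. On a small affinoid neighborhood $U$ of $b$, the function $g_k$ is invertible and $|g_i/g_k|\le1$, with strict inequality for $i>k$. By Weierstrass division, $\OO(U)\langle p^jy\rangle/(g)$ is finite over $\OO(U)$. So the part of $W_j$ above $U$ is finite over $U$, and its image is Zariski closed of dimension less than $n$.
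\end{proof}

\subsection{Some results of Kedlaya, Pottharst, and Xiao}\label{subsec:kpx}

Fix a surjection $\Qp\langle w_1,\dots,w_l\rangle\to A$, with residue norm $\|\cdot\|$. For geometric points $x$ and $x'$, put $\dist(x,x')=\max_i|w_i(x)-w_i(x')|$. For $a\in A$ we then have
\begin{equation}\label{eqn:lipschitz}
|a(x)|\le\|a\|\qquad\text{and}\qquad|a(x)-a(x')|\le\|a\|\dist(x,x').
\end{equation}

For a closed interval $I\subset(0,\infty)$ with rational endpoints, let $\R_A^I$ be the ring of analytic functions on $\Sp A\times\{v(z)\in I\}$. For real $r\in I$, put $|\sum a_iz^i|_r=\max_i\|a_i\|p^{-ir}$; when $A$ is a field we use its absolute value here. Vectors and matrices are given the maximum of the norms of their entries. Let $\R_A^r=\bigcap_{r'\le r}\R_A^{[r',r]}$ and $\R_A=\bigcup_r\R_A^r$.

The operator $\varphi$ and the group $\Gamma=\Zp^\times$ act $A$-linearly on $\R_A$ by $\varphi(z)=(1+z)^p-1$ and $\gamma(z)=(1+z)^\gamma-1$. For $r\le1$, the map $\varphi:\R_A^r\to\R_A^{r/p}$ has a left inverse $\psi$, compatible with change of $r$. When $A$ is a field we also have $|\varphi(f)|_{r/p}=|f|_r$. Put $t=\log(1+z)$. The rings $\R_A$ and $\R_A/t$ are flat over $A$, and $\R_B=\R_A\otimes_AB$ if $B$ is finite over $A$ \cite[\S2.1]{kpx}.

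A \emph{$(\varphi,\Gamma)$-module} $M$ over $\R_A$ is the base change of a finite projective $\R_A^{r_0}$-module $M^{r_0}$, for some $r_0\le1$, equipped with an isomorphism $\varphi^*M^{r_0}\cong M^{r_0}\otimes\R_A^{r_0/p}$ and a commuting continuous semilinear action of $\Gamma$. We write $M_B=M\otimes_{\R_A}\R_B$ and $M_x=M_{\kappa(x)}$. We always fix an embedding of $M^{r_0}$ as a direct summand of a free module $(\R_A^{r_0})^m$, with $m\ge1$. Elements of $M$, and of each $M_B$, are then vectors of Laurent series.

\begin{thm}[{\cite[Theorems 4.4.3 and 4.4.5]{kpx}}]\label{thm:kpx}
Let $M$ be a $(\varphi,\Gamma)$-module over $\R_A$. There are a map $\delta:P^0\to P^1$ of finite projective $A$-modules and an $A$-linear map $P^0\to M$ which induces an isomorphism
\[\ker(\delta\otimes_AB)\xrightarrow{\ \sim\ }M_B^{\Gamma,\varphi=1}\]
for every affinoid $A$-algebra $B$. The same holds for $(\varphi,\Gamma_K)$-modules over the Robba ring of $K$.
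\end{thm}

Here $\delta$ is the first differential of a complex of finite projective modules in degrees $0,1,2$ that maps quasi-isomorphically to the Herr complex of $M$.

\begin{coro}\label{coro:kpx}
For $Q\in\mathcal{Q}(A)$, Theorem \ref{thm:kpx} holds with $M_B^{\Gamma,Q(\varphi)=0}$ in place of $M_B^{\Gamma,\varphi=1}$.
\end{coro}

\begin{proof}
The algebra $S=A[Y]/(Q)$ is finite free over $A$, and $Y$ is a unit in it. Make $\operatorname{Hom}_A(S,M)$ a $(\varphi,\Gamma)$-module by $(\gamma f)(s)=\gamma(f(s))$ and $(\varphi f)(s)=\varphi(f(Y^{-1}s))$. Evaluation at $1$ identifies its $(\varphi,\Gamma)$-invariants with $M^{\Gamma,Q(\varphi)=0}$, and the same is true after any base change.
\end{proof}

We also record a standard bound.

\begin{lem}\label{lem:rank}
Suppose that $M$ has rank at most $d$. Then $\dim_{\kappa(x)}M_x^\Gamma\le d$ for every $x$. If $A$ is a domain, then $M^\Gamma$ is torsion-free of rank at most $\max_x\dim_{\kappa(x)}M_x^\Gamma$.
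\end{lem}

\begin{proof}
The first claim follows from the fact that the $\Gamma$-invariant elements of $\Frac\R_{\kappa(x)}$ are the constants. For the second, if some elements of $M$ are linearly independent over $A$, then the matrix of their Laurent coefficients has a nonzero maximal minor. They remain independent at any point where this minor does not vanish.
\end{proof}

The operator $\varphi$ is injective on $M$ and on its base changes. For a geometric point $x$, we write $\Lambda(x)\subset\Qpb^\times$ for the finite set of eigenvalues of $\varphi$ on $M_x^\Gamma$. The \emph{slope} of $\lambda\in\Lambda(x)$ is $v(\lambda)$.

\subsection{Slopes at nearby points}

Let $E$ be a finite extension of $\Qp$, and let $s>0$ be irrational. Let $\mathcal{F}$ be the ring of series $\sum_{i\in\mathbf{Z}}a_iz^i$ over $E$ with $|a_i|p^{-is}\to0$ as $|i|\to\infty$, equipped with the norm $|\cdot|=|\cdot|_s$. Every nonzero element has a unique largest term, so $\mathcal{F}$ is a complete valued field. The derivation $\partial=z\,d/dz$ satisfies $|\partial f|\le|f|$.

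The \emph{index} of a nonzero vector $\xi\in\mathcal{F}^m$ is the unique integer $\nu$ such that $\log_p|\xi|+\nu s$ is rational. It is the degree of a largest term of $\xi$. Vectors with different indices have different norms.

The following lemma is a quantitative form of the fact that a linear differential system of size $m$ has at most $m$ solutions independent over the constants. The idea of separating exponents modulo powers of $p$ is familiar from $p$-adic differential equations; compare \cite{dr,chme}.

\begin{lem}\label{lem:approx}
Let $G$ be an $m\times m$ matrix over $\mathcal{F}$, let $c\ge\max(1,|G|)$, let $q$ be a power of $p$, and let $\epsilon\ge0$. Suppose that nonzero vectors $\xi_0,\dots,\xi_m\in\mathcal{F}^m$ have the following properties.
\begin{enumerate}[{\normalfont (i)}]
\item Their indices are pairwise incongruent modulo $q$.
\item For each $i$, we have $|\partial\xi_i+G\xi_i|\le\epsilon|\xi_i|$.
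\end{enumerate}
Then $\epsilon\ge(cq)^{-m}$.
\end{lem}

\begin{proof}
For $0\le k\le m$, let $\omega_k$ be the infimum of the ratios $|\sum_{i\le k}f_i\xi_i|/\max_{i\le k}|f_i\xi_i|$ over nonzero tuples $(f_0,\dots,f_k)$ in $\mathcal{F}$. Then $1=\omega_0\ge\omega_1\ge\dots\ge\omega_m=0$. It suffices to prove that
\begin{equation}\label{eqn:omega}
\omega_{k-1}\le cq\max(\omega_k,\epsilon)\qquad\text{for }1\le k\le m,
\end{equation}
since iterating gives $1\le(cq)^m\epsilon$.

We may assume that $\omega_k<\omega_{k-1}$. Take a tuple whose ratio $\rho$ is less than $\omega_{k-1}$. Then $f_k\ne0$, so we may scale to make $f_k=1$. Put $\xi=\sum f_i\xi_i$ and $\beta=\max|f_i\xi_i|$, so that $|\xi|=\rho\beta$. The Leibniz rule gives
\[\sum_{i<k}(\partial f_i)\xi_i=(\partial+G)\xi-\sum_{i\le k}f_i\,(\partial+G)\xi_i.\]
The right side has norm at most $c\max(\rho,\epsilon)\beta$. By the definition of $\omega_{k-1}$, for every $i\le k$ we obtain
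\[q\,|(\partial f_i)\xi_i|\le\theta\beta,\qquad\text{where }\theta=cq\max(\rho,\epsilon)/\omega_{k-1}.\]

Let $f_i'$ be the sum of the terms of $f_i$ whose degree is divisible by $q$. An integer not divisible by $q$ has $p$-adic absolute value greater than $1/q$. Hence $|f_i-f_i'|\le q|\partial f_i|$, and so $|(f_i-f_i')\xi_i|\le\theta\beta$.

Suppose that $\theta<1$. Then $\max|f_i'\xi_i|=\beta$, while $|\sum f_i'\xi_i|\le\max(\rho,\theta)\beta<\beta$. This is impossible, because by (i) the nonzero vectors $f_i'\xi_i$ have distinct indices, and therefore distinct norms. Thus $\theta\ge1$, and letting $\rho$ tend to $\omega_k$ gives \eqref{eqn:omega}.
\end{proof}

\begin{prop}\label{prop:repel}
Let $M$ and $m$ be as in Section \ref{subsec:kpx}. There is a constant $C\ge2$ with the following properties.
\begin{enumerate}[{\normalfont (a)}]
\item For every geometric point $x$, every element of $\Lambda(x)$ has slope at least $-C$.
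\item Let $x_0,\dots,x_m$ be geometric points, and let $\lambda_i\in\Lambda(x_i)$ have slope $h_i$. If $h_0\ge C$ and $h_{i+1}\ge Ch_i$ for $0\le i<m$, then
\[\max_i\dist(x_0,x_i)\ge C^{-1}h_m^{-m}.\]
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, $\varphi$ acts on vectors entry by entry, and $\varphi_M$ is the Frobenius of $M$. The linearization of $\varphi_M$ is an isomorphism between two direct summands of $(\R_A^{r_0/p})^m$. So there are matrices $\Phi$ and $\Psi$ over $\R_A^{r_0/p}$ such that
\begin{equation}\label{eqn:frob}
\varphi_M(\xi)=\Phi\,\varphi(\xi)\qquad\text{and}\qquad\varphi(\xi)=\Psi\,\varphi_M(\xi)
\end{equation}
for $\xi$ in $M$ or in any of its base changes. Fix an irrational $s$ with $0<ps<r_0$. Choose $c_1\ge1$ such that $|\Phi|_r$ and $|\Psi|_r$ are at most $p^{c_1}$ for $r\in\{s/p,s\}$.

Let $\lambda\in\Lambda(x)$ have slope $h$. Choose a corresponding eigenvector $\xi\in M_x^\Gamma\otimes_{\kappa(x)}E$, for a sufficiently large finite extension $E\subset\Qpb$.

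\begin{claim}\label{claim:index}
The entries of $\xi$ lie in $\R_E^{r_0}$, and the index $\nu$ of $\xi\in\mathcal{F}^m$ satisfies
\[h-c_1\le(p-1)s\nu\le p(h+c_1).\]
\end{claim}

\begin{proof}
Suppose that $\xi$ has entries in $\R_E^r$ with $r\le r_0/p$. Then so does $\varphi(\xi)=\lambda\Psi(x)\xi$. Applying $\psi$ shows that $\xi$ has entries in $\R_E^{pr}$. Starting from $r=r_0/p^k$ with $k$ large, we obtain the first assertion.

Put $u(r)=\log_p|\xi|_r$. By \eqref{eqn:lipschitz} and \eqref{eqn:frob},
\[h-c_1\le u(r/p)-u(r)\le h+c_1\qquad\text{for }r\in\{s,ps\}.\]
Considering a term of $\xi$ that is largest at $s$, we see that $u(r)\ge u(s)-\nu(r-s)$ for all $r\in(0,r_0]$. Taking $r=ps$ gives $h-c_1\le u(s)-u(ps)\le(p-1)s\nu$. Taking $r=s/p$ gives $(p-1)s\nu/p\le u(s/p)-u(s)\le h+c_1$.
\end{proof}

The claim gives $h-c_1\le p(h+c_1)$, so $h\ge-3c_1$. This proves (a).

For (b), we use the connection obtained by differentiating the action of $\Gamma$, as in \cite[\S5]{berger}. Choose an interval $I\subset(0,r_0]$ containing $s$, and let $M^I=M^{r_0}\otimes\R_A^I$. As $\gamma\to1$ we have $\gamma(z)/z\to1$, so the operator norm of $\gamma-1$ on $\R_A^I$ tends to $0$. The same then holds on $M^I$, by continuity of the action on a finite set of generators. For $\gamma\ne1$ close to $1$, we may therefore define
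\[\nabla=\lim_{k\to\infty}\frac{\gamma^{p^k}-1}{p^k\log\gamma}\]
on $M^I$. Here the numerator is an operator and the denominator is a $p$-adic number. The operator $\nabla$ is $A$-linear, commutes with specialization, and satisfies the Leibniz rule for the derivation $t(1+z)\,d/dz$. Hence there is a matrix $G_0$ over $\R_A^I$ such that
\[\nabla\xi=t(1+z)\frac{d\xi}{dz}+G_0\xi\qquad\text{for }\xi\in M^I.\]

Put $G(x)=zt^{-1}(1+z)^{-1}G_0(x)$, a matrix over $\mathcal{F}$. A $\Gamma$-invariant vector $\xi$ in the fiber at $x$ is killed by $\nabla$, so $\partial\xi+G(x)\xi=0$. By \eqref{eqn:lipschitz}, there is a constant $c_2\ge1$ such that, for all $x$ and $x'$,
\[|G(x)|\le c_2\qquad\text{and}\qquad|G(x)-G(x')|\le c_2\dist(x,x').\]

Now choose eigenvectors $\xi_i$ for the $\lambda_i$ over a common field $E$, and let $\nu_i$ be their indices. Take $C\ge\max(3c_1,4p)$. Claim \ref{claim:index} gives $h_i/2\le(p-1)s\nu_i\le3ph_i/2$, and therefore $0<\nu_0<\dots<\nu_m$. Let $q$ be the least power of $p$ exceeding $\nu_m$. Then $q\le c_3h_m$ for a constant $c_3$ depending only on $p$ and $s$. Since
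\[\partial\xi_i+G(x_0)\xi_i=\big(G(x_0)-G(x_i)\big)\xi_i,\]
Lemma \ref{lem:approx} applies with $\epsilon=c_2\max_i\dist(x_0,x_i)$. It gives $\epsilon\ge(c_2c_3h_m)^{-m}$, which is (b) after enlarging $C$.
\end{proof}

\subsection{Integrality of the eigenvalues}

We can now construct the polynomial $Q$. The last step has an analogue in the work of Hattori and Newton \cite{hn}, who deduce from properness that components of the eigencurve of finite degree are finite over weight space.

\begin{thm}\label{thm:integral}
Suppose that $A$ is a domain, and let $M$ be a $(\varphi,\Gamma)$-module over $\R_A$. There exists $Q\in\mathcal{Q}(A)$ such that for every real number $h$, the set
\[S_h=\{x\in\Sp A:\text{some }\lambda\in\Lambda(x)\text{ of slope at most }h\text{ is not a root of }Q_x\}\]
is sparse.
\end{thm}

The condition defining $S_h$ does not depend on the choice of a geometric point above $x$.

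\begin{proof}
Let $X=\Sp A$, and let $Z\subseteq X\times\mathbf{A}^1$ be the set whose geometric points are the pairs $(x,\lambda^{-1})$ with $\lambda\in\Lambda(x)$. Let $C$ be as in Proposition \ref{prop:repel}, and let $j>C$ be an integer. By part (a) of that proposition, $Z$ does not meet $X\times\{|y|\le p^{-j}\}$. Over $X\times\{p^{-j}\le|y|\le p^j\}$, apply Theorem \ref{thm:kpx} to the pullback of $M$ with its Frobenius multiplied by $y$. There $Z$ is the locus where $\delta$ is not injective on the fiber, which is Zariski closed. Hence $Z$ is a closed analytic subset of $X\times\mathbf{A}^1$.

Choose a Noether normalization $T\subseteq A$. The image of $Z$ under the finite map $X\times\mathbf{A}^1\to\Sp T\times\mathbf{A}^1$ satisfies the hypotheses of Proposition \ref{prop:fredholm}. Let $F$ be the resulting polynomial, let $e$ be its degree, and put $Q(Y)=Y^eF(1/Y)\in T[Y]$. Then $Q$ is monic and $Q(0)\ne0$. The sets $S_h$ are sparse by Proposition \ref{prop:fredholm}(b) and Lemma \ref{lem:sparse}(a). It remains to prove the following.

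\begin{claim}
The element $Q(0)$ is a unit of $T$.
\end{claim}

Suppose that $Q(0)$ vanishes at a geometric point $b$ of the polydisc $\Sp T$. Choose a geometric point $b'$ at which it does not vanish, and put $b_k=b+p^k(b'-b)$. The restriction of $Q(0)$ to the line through $b$ and $b'$ vanishes at $b$ to some finite order $o\ge1$. So for large $k$, the valuation of $Q_{b_k}(0)$ is $ok+O(1)$.

By Proposition \ref{prop:fredholm}(a), each root of $Q_{b_k}$ then lies in $\Lambda(x)$ for some geometric point $x$ above $b_k$. In particular, each root has valuation at least $-C$. Let $\lambda_k\in\Lambda(x_k)$ be a root of largest valuation, with $x_k$ above $b_k$. The valuations of the $e$ roots add up to $ok+O(1)$. Hence there are constants $0<a<a'$ such that, for all large $k$,
\begin{equation}\label{eqn:linear}
ak\le v(\lambda_k)\le a'k.
\end{equation}

We next bound the distances between the $x_k$. Each generator $w_i$ of $A$ is a root of a monic polynomial $R_i\in T[W]$. Let $e'$ bound the degrees of these polynomials. Since $R_i(b_k,w_i(x_k))=0$ and $|w_i(x_k)|\le1$, we have $|R_i(b,w_i(x_k))|=O(p^{-k})$. Thus $w_i(x_k)$ lies within $O(p^{-k/e'})$ of a root of $R_i(b,W)$. Choosing such a root for each $i$ divides the large integers $k$ into finitely many classes, say $N$. If $k',k''\ge k$ lie in the same class, then $\dist(x_{k'},x_{k''})=O(p^{-k/e'})$.

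Fix an integer $L\ge Ca'/a$, and let $k$ be large. Among the $mN+1$ integers $k,Lk,\dots,L^{mN}k$, some $m+1$ lie in the same class. By \eqref{eqn:linear}, the corresponding eigenvalues satisfy the hypothesis of Proposition \ref{prop:repel}(b). We conclude that
\[C^{-1}(a'L^{mN}k)^{-m}=O(p^{-k/e'})\qquad\text{as }k\to\infty,\]
which is false. This proves the claim and the theorem.
\end{proof}

\section{Flat base change}

We first treat the invariants of a $(\varphi,\Gamma)$-module, by applying Theorem \ref{thm:integral} at each associated prime of the base. We then pass to Galois representations.

\subsection{Invariants of $(\varphi,\Gamma)$-modules}

\begin{thm}\label{thm:invariants}
Let $A$ be any affinoid algebra, and let $M$ be a $(\varphi,\Gamma)$-module over $\R_A$.
\begin{enumerate}[{\normalfont (a)}]
\item The $A$-module $M^\Gamma$ is finitely generated, and it is killed by $Q(\varphi)$ for some $Q\in\mathcal{Q}(A)$.
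\item For every flat affinoid $A$-algebra $B$, the map $M^\Gamma\otimes_AB\to M_B^\Gamma$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
For each associated prime $\mathfrak{p}$ of $A$, let $Q_\mathfrak{p}\in\mathcal{Q}(A/\mathfrak{p})$ be the polynomial given by Theorem \ref{thm:integral} for $M_{A/\mathfrak{p}}$. Lift $Q_\mathfrak{p}$ to a monic polynomial $Q_1\in A[Y]$. Lift $Q_\mathfrak{p}/Q_\mathfrak{p}(0)$ to a polynomial $Q_2\in A[Y]$ of the same degree with constant term $1$. Then $YQ_1+Q_2$ lies in $\mathcal{Q}(A)$, and its reduction modulo $\mathfrak{p}$ is divisible by $Q_\mathfrak{p}$. Let $Q\in\mathcal{Q}(A)$ be the product of these polynomials over all $\mathfrak{p}$.

Let $d$ bound the rank of $M$, and let $B$ be a flat affinoid $A$-algebra.

\begin{claim}\label{claim:killed}
If $\mathfrak{q}$ is an associated prime of $B$, then $Q(\varphi)^d$ kills $M_{B/\mathfrak{q}}^\Gamma$.
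\end{claim}

\begin{proof}
By flatness, $\mathfrak{q}$ is associated to $B/\mathfrak{p}B$ for some associated prime $\mathfrak{p}$ of $A$ \cite[Theorem 23.2]{mat}. So $C=B/\mathfrak{q}$ embeds in $B/\mathfrak{p}B$ as a module. Let $L=\Frac C$. By Lemma \ref{lem:rank}, it suffices to show that every eigenvalue $\lambda\in\overline{L}$ of $\varphi$ on $M_C^\Gamma\otimes_CL$ is a root of $Q_\mathfrak{p}$. Note that $\lambda\ne0$, since $\varphi$ is injective.

Suppose that $Q_\mathfrak{p}(\lambda)\ne0$. Choose a finite $C$-subalgebra $C'\subseteq L(\lambda)$ with fraction field $L(\lambda)$. It is torsion-free over $C$, so it embeds in a finite free $C$-module, and hence in a finite free $B/\mathfrak{p}B$-module.

Clearing denominators in an eigenvector, we obtain a nonzero $\xi\in M_{C'}^\Gamma$ with $\varphi(\xi)=\lambda\xi$. Choose a nonzero $g\in C'$ such that $\lambda$, $Q_\mathfrak{p}(\lambda)$, and some Laurent coefficient of $\xi$ are units of $C'[1/g]$. Let $U\subseteq\Sp C'$ be a nonempty affinoid subdomain on which $g$ is invertible. Since $\lambda$ is a unit on $U$, its valuation there is bounded by some $h$.

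At every geometric point $u$ of $U$, the vector $\xi(u)$ is nonzero, and its eigenvalue $\lambda(u)$ is not a root of the specialization of $Q_\mathfrak{p}$. Thus $U$ maps into the sparse set $S_h\subseteq\Sp A/\mathfrak{p}$. This contradicts Lemma \ref{lem:sparse}(c), applied to $A/\mathfrak{p}\to B/\mathfrak{p}B\to C'$.
\end{proof}

Since $M_B$ is flat over $B$, the functor $N\mapsto(M_B\otimes_BN)^\Gamma$ is left exact. Its value on $B/\mathfrak{q}$ is $M_{B/\mathfrak{q}}^\Gamma$. By Lemma \ref{lem:devissage} and Claim \ref{claim:killed}, a power of $Q(\varphi)$ kills $M_B^\Gamma$. This applies to $B=A$ as well, so we may choose $k$ such that $Q(\varphi)^k$ kills both $M^\Gamma$ and $M_B^\Gamma$.

Let $\delta$ be the map given by Corollary \ref{coro:kpx} for $Q^k$. Then $M^\Gamma=\ker\delta$ and $M_B^\Gamma=\ker(\delta\otimes_AB)$. The first equality gives (a), and the two together give (b) because $B$ is flat.
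\end{proof}

\subsection{Crystalline and semistable periods}\label{subsec:periods}

The period rings carry an action of $G_{\Qp}$. By Frobenius reciprocity, replacing $V$ by $\operatorname{Ind}_{G_K}^{G_{\Qp}}V$ and $K$ by $\Qp$ changes neither the $A[\varphi]$-module $D_*(V)$ nor the map \eqref{eqn:bc}. We therefore assume that $K=\Qp$ here and in Section \ref{subsec:fibers}; the results then hold for every $K$.

Let $M=D_{\mathrm{rig}}^\dagger(V)$ be the $(\varphi,\Gamma)$-module of $V$ \cite{bc,kl}. Its formation commutes with every affinoid base change. Let $\ell$ be a formal variable standing for $\log z$, with
\[\varphi(\ell)=p\ell+\log(\varphi(z)/z^p)\qquad\text{and}\qquad\gamma(\ell)=\ell+\log(\gamma(z)/z).\]
Over a field, the following comparison is due to Berger \cite{berger}.

\begin{thm}[{\cite[\S1.1 and Theorem 4.2.9]{bell}}]\label{thm:comparison}
There are $\varphi$-equivariant identifications, natural in $A$,
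\[D_\cris(V)=M[1/t]^\Gamma\qquad\text{and}\qquad D_\st(V)=M[\ell,1/t]^\Gamma.\]
\end{thm}

\begin{remark}
This is the only result of \cite{bell} that we use. In that paper it precedes the statement on de Rham base change that we disprove in Section \ref{sec:dr}.
\end{remark}

For $j\ge0$, put $M_j=t^{-j}M$ if $*=\cris$, and $M_j=\bigoplus_{i=0}^jt^{-j}M\ell^i$ if $*=\st$. These form an increasing sequence of $(\varphi,\Gamma)$-modules over $\R_A$, compatible with base change, whose successive quotients are flat over $A$. Theorem \ref{thm:comparison} says that
\begin{equation}\label{eqn:union}
D_*(V)=\bigcup_jM_j^\Gamma.
\end{equation}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Part (b) follows from \eqref{eqn:union} and Theorem \ref{thm:invariants}(b), since tensor products commute with direct limits.

For (a), first suppose that $A$ is a domain. We have $\dim M_{j,x}^\Gamma\le\dim D_*(V_x)\le\operatorname{rank}V$ for all $j$ and $x$. By Lemma \ref{lem:rank}, the ranks of the $M_j^\Gamma$ are bounded. The quotients $M_{j+1}^\Gamma/M_j^\Gamma$ are torsion-free, so the union \eqref{eqn:union} is stationary, and $D_*(V)$ is finitely generated.

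In general, $A$ has a finite filtration with graded pieces of the form $A/\mathfrak{p}$, where $\mathfrak{p}$ is prime. The functor $N\mapsto\bigcup_j(M_j\otimes_AN)^\Gamma$ is left exact, so $D_*(V)$ is again finitely generated. It therefore equals some $M_j^\Gamma$, and Theorem \ref{thm:invariants}(a) provides $Q$.

The last assertion follows because affinoid subdomains are flat.
\end{proof}

\section{Specializations}

We now compare the sheaf of periods with the periods of the fibers, and apply the comparison to triangulations. Throughout, $X$ is a reduced irreducible rigid space, and $V$ is a family on $X$. We refer to \cite{con} for irreducibility and normalization.

\subsection{Periods of the fibers}\label{subsec:fibers}

Let $*\in\{\cris,\st\}$, and let $\mu$ be the generic rank of the coherent sheaf $D_*(V)$. With the notation of Section \ref{subsec:periods}, write $D_*(V_x)_{\le j}$ for the part of $M_{j,x}^\Gamma$ on which $\varphi$ has slopes at most $j$. These subspaces increase with $j$ and exhaust $D_*(V_x)$.

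\begin{thm}\label{thm:fibers}
The following hold.
\begin{enumerate}[{\normalfont (a)}]
\item For every $x\in X$, we have $\dim_{\kappa(x)}D_*(V_x)\ge\mu$.
\item Fix $j$. For $x$ outside a sparse set, the space $D_*(V)\otimes\kappa(x)$ has dimension $\mu$, and it maps injectively to $D_*(V_x)$ with image containing $D_*(V_x)_{\le j}$.
\item For $x$ outside a thin set, the map $D_*(V)\otimes\kappa(x)\to D_*(V_x)$ is an isomorphism of spaces of dimension $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (c) follows from (b), and (a) and (b) can be checked on each affinoid open $U\subseteq X$. Let $U'$ be an irreducible component of $U$. A point of $U'$ that lies on no other component has a neighborhood which is an affinoid subdomain of both $U$ and $U'$. By Main Theorem \ref{main1}, the sheaves of periods on $U$ and on $U'$ agree there. The remaining points of $U'$ form a sparse set. So we may assume that $X=\Sp A$ with $A$ a domain.

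Increasing $j$, we may assume that $D_*(V)=M_j^\Gamma$. Let $Q'$ be the polynomial given by Theorem \ref{thm:integral} for $M_j$. Choose $Q\in\mathcal{Q}(A)$, divisible by $(Q')^{\operatorname{rank}V}$, such that $Q(\varphi)$ kills $M_j^\Gamma$. Corollary \ref{coro:kpx} gives a map $\delta$ with
\[\ker\delta=D_*(V)\qquad\text{and}\qquad\ker(\delta\otimes\kappa(x))=M_{j,x}^{\Gamma,Q(\varphi)=0}\subseteq D_*(V_x).\]
The rank of $\delta\otimes\kappa(x)$ is at most the generic rank of $\delta$, which proves (a).

On the dense Zariski open set where the cokernel of $\delta$ is locally free, $\ker\delta$ is locally free and its formation commutes with specialization. By Theorem \ref{thm:integral}, the space $\ker(\delta\otimes\kappa(x))$ contains $D_*(V_x)_{\le j}$ outside a sparse set. This proves (b).
\end{proof}

The following interpolation statement is immediate.

\begin{coro}\label{coro:interp}
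Let $k\ge0$, and suppose that one of the following holds.
\begin{enumerate}[{\normalfont (i)}]
\item The set of $x$ with $\dim D_*(V_x)\ge k$ is not thin.
\item For some $j$, the set of $x$ with $\dim D_*(V_x)_{\le j}\ge k$ is not sparse.
\end{enumerate}
Then $\dim D_*(V_x)\ge k$ for every $x\in X$.
\end{coro}

Condition (ii) holds if the set in question is Zariski dense in arbitrarily small affinoid neighborhoods of a single point. We also obtain the non-vanishing mentioned in the introduction.

\begin{coro}\label{coro:unit}
Suppose that $X=\Sp A$. Let $\alpha\in A$ and $f\ge1$. If $\alpha(x)$ is an eigenvalue of $\varphi^f$ on $D_*(V_x)$ for a set of points $x$ that is not thin, then $\alpha$ is a unit.
\end{coro}

\begin{proof}
Let $Q$ be as in Main Theorem \ref{main1}(a). By Theorem \ref{thm:fibers}(c), the resultant of $Q(Y)$ and $Y^f-\alpha$ vanishes on a set that is not thin, so it is zero. It is congruent to the unit $\pm Q(0)^f$ modulo $\alpha$.
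\end{proof}

\subsection{Triangulations}

Here $K$ is again arbitrary. Let $\varpi$ be a uniformizer of $K$, let $f$ be the residue degree, and let $M$ now denote the $(\varphi,\Gamma_K)$-module of $V$ over the Robba ring of $K$.

We use the following facts from \cite[\S6.2]{kpx}. A continuous character $\Delta:K^\times\to A^\times$ defines a module $\R(\Delta)$ of rank one, compatibly with products and base change. Over a finite extension of $\Qp$, every module of rank one has this form. If $\Delta(\varpi)=1$, then $\R(\Delta)$ comes from a character of $G_K$, which we also call $\Delta$. If $\Delta$ is trivial on $\OO_K^\times$, then $\R(\Delta)$ is generated by $\Gamma_K$-invariant vectors on which $\varphi^f$ acts by $\Delta(\varpi)$. Finally, suppose that $A$ contains the Galois closure of $K$, and let $\sigma$ run over the embeddings of $K$ into that field. Up to a fixed sign, the Sen weights of $\R(\Delta)$ are the elements $w_\sigma\in A$ such that $\Delta(u)=\exp(\sum_\sigma w_\sigma\log\sigma(u))$ for $u$ near $1$.

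Fix integers $0<d_1<\dots<d_k<\operatorname{rank}V$. A \emph{flag} at $x$ is a chain of $(\varphi,\Gamma_K)$-submodules of $M_x$ of ranks $d_1,\dots,d_k$ which are direct summands as modules. We allow a finite extension of $\kappa(x)$. When all ranks occur, the existence of a flag means that $V_x$ is trianguline. As in \cite{bch,kpx,liutri}, we detect flags through exterior powers.

\begin{thm}\label{thm:flags}
Suppose that in some affinoid open of $X$, the set of points admitting a flag is not thin. Then every point of $X$ admits a flag.
\end{thm}

\begin{proof}
It suffices to treat $X=\Sp A$ with $A$ a domain. Indeed, the normalization of $X$ is connected, and its connected affinoid opens are integral. By the affinoid case, every point of one such open admits a flag. By Lemma \ref{lem:sparse}(b), this property passes along chains of overlapping connected affinoid opens, and such chains reach every point.

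Let $\Sigma$ be a set of geometric points, each with a chosen flag, whose image in $X$ is not thin. For $x\in\Sigma$, let $\R(\Delta_{i,x})$ be the determinant of the step of rank $d_i$. We use two reductions. First, if $\Sigma$ is divided into countably many parts, we may replace it by a part that is not thin. Second, by Lemma \ref{lem:sparse}(a), we may replace $X$ by an integral affinoid that is finite and surjective over it, and $\Sigma$ by any set of lifts of its points.

\begin{claim}\label{claim:characters}
After these reductions, there are continuous characters $\Delta_i:K^\times\to A^\times$ that specialize to $\Delta_{i,x}$ at every $x\in\Sigma$.
\end{claim}

\begin{proof}
We may assume that $A$ contains the Galois closure of $K$, and that for each $\sigma$ the Sen polynomial of $V$ splits over $A$. Up to the fixed sign, each weight of $\Delta_{i,x}$ is a sum of Sen weights of $V_x$. So we may assume that these weights are the values at $x$ of fixed elements $w_{i,\sigma}\in A$.

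For large $N$, the formula $\eta_i(u)=\exp(\sum_\sigma w_{i,\sigma}\log\sigma(u))$ defines characters $1+p^N\OO_K\to A^\times$. Increasing $N$ and shrinking $\Sigma$, we may assume that $\eta_i$ specializes to $\Delta_{i,x}$ on this subgroup for all $x\in\Sigma$.

The tuples of extensions of the $\eta_i$ to $\OO_K^\times$ are parametrized by a finite \'etale $A$-algebra, and each $x\in\Sigma$ gives a point of it. Passing to a suitable irreducible component, we may assume that $\eta_i$ is defined on $\OO_K^\times$ and specializes to $\Delta_{i,x}$ there. Put $\eta_i(\varpi)=1$ and $V_i=\bigwedge^{d_i}V\otimes\eta_i^{-1}$.

For $x\in\Sigma$, the $(\varphi,\Gamma_K)$-module of $V_{i,x}$ contains $\R(\Delta_{i,x}\eta_{i,x}^{-1})$. By Berger's comparison, $\Delta_{i,x}(\varpi)$ is an eigenvalue of $\varphi^f$ on $D_\cris(V_{i,x})$. Choose $Q_i\in\mathcal{Q}(A)$ such that $Q_i(\varphi)$ kills $D_\cris(V_i)$. By Theorem \ref{thm:fibers}(c), after removing a thin set from $\Sigma$, the number $\Delta_{i,x}(\varpi)$ is the $f$th power of a root of $Q_{i,x}$.

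We may assume that the $Q_i$ split over $A$. Their roots are units. Shrinking $\Sigma$ once more, we find roots $\alpha_i\in A^\times$ with $\Delta_{i,x}(\varpi)=\alpha_i(x)^f$ for all $x\in\Sigma$. Let $\Delta_i$ agree with $\eta_i$ on $\OO_K^\times$ and send $\varpi$ to $\alpha_i^f$.
\end{proof}

Apply Theorem \ref{thm:kpx} to $N_i=\bigwedge^{d_i}M\otimes\R(\Delta_i^{-1})$, obtaining maps $\delta_i:P_i^0\to P_i^1$ and $P_i^0\to N_i$. Consider the product over $\operatorname{Spec}A$ of the projective bundles of lines in the $P_i^0$. On a tuple of lines $(\omega_i)$, impose the conditions that $\delta_i(\omega_i)=0$, and that the images of the $\omega_i$ in the $N_i$ satisfy the Pl\"ucker relations for flags of ranks $d_1,\dots,d_k$.

The Pl\"ucker relations are multihomogeneous equations with values in finite projective modules over the Robba ring. Embedding these modules as summands of free ones and taking Laurent coefficients turns them into equations over $A$. So our conditions define a closed subscheme, whose image in $\operatorname{Spec}A$ is closed. This image contains $\Sigma$ by Claim \ref{claim:characters}, and is therefore all of $\operatorname{Spec}A$.

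At any point $x$ we thus obtain, after a finite extension of $\kappa(x)$, nonzero invariants $\omega_i\in N_{i,x}$ satisfying the Pl\"ucker relations. Over a field, the Robba ring of $K$ is a finite product of B\'ezout domains permuted transitively by $\varphi$. So $\omega_i$ is nonzero in every factor. The kernels of the morphisms
\[M_x\longrightarrow\textstyle\bigwedge^{d_i+1}M_x\otimes\R(\Delta_{i,x}^{-1}),\qquad\xi\longmapsto\xi\wedge\omega_i,\]
are then nested $(\varphi,\Gamma_K)$-submodules of ranks $d_i$. They are direct summands by the B\'ezout property, so they form a flag.
\end{proof}

\section{De Rham periods}\label{sec:dr}

In this section $G=G_{\Qp}$, and $\chi$ is the cyclotomic character. Recall that $A\ho\bdr^+=\varprojlim_kA\ho(\bdr^+/t^k)$, and that $A\ho\bdr$ is obtained by inverting $t$. The functor $D_\dR^+$ is defined using $A\ho\bdr^+$. We use three known results.
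\begin{enumerate}[(1)]
\item If $N$ is a family of rank one, then $H^0(G,\mathbf{C}_p\ho N)$ and $H^1(G,\mathbf{C}_p\ho N)$ are killed by the Sen weight of $N$ \cite{sen}, \cite[Proposition 2.3]{kisin}.
\item The continuous $G$-cohomology of a family is computed by a perfect complex whose formation commutes with base change \cite[\S1]{pott}.
\item For $n\ge1$, a nonsplit extension $0\to\Qp(-n)\to W\to\Qp\to0$ is not de Rham \cite[Example 3.9]{bk}.
\end{enumerate}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Put $e=2(p-1)$, and define $\eta:G\to A^\times$ by $\eta(g)=\exp(w\log(\chi(g)^e))$. This character has Sen weight $ew$, in the normalization where $\chi$ has weight $1$. At each integer $w=k$, it specializes to $\chi^{ek}$.

By (2) and Tate's Euler characteristic formula, $H^1(G,A(\eta))$ is a finitely generated $A$-module of rank at least $1$. Let $c$ be a non-torsion class, and let
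\[0\longrightarrow A(\eta)\longrightarrow V\longrightarrow A\longrightarrow0\]
be the corresponding extension. The long exact sequence for multiplication by $w+k$ gives an injection
\[H^1(G,A(\eta))/(w+k)\hookrightarrow H^1(G,\Qp(-ek)).\]
Since $A$ is a principal ideal domain, $c$ is divisible by only finitely many of the elements $w+k$. By (3), the fiber of $V$ at $w=-k$ is not de Rham for all large integers $k$.

Let $\xi\in D_\dR(V)$, and let $a$ be its image in $(A\ho\bdr)^G=A$. If $a(-k)\ne0$, then the specialization of $\xi$ at $w=-k$ is independent of the period of $\Qp(-ek)$, so that fiber is de Rham. Thus $a$ has infinitely many zeros, and $a=0$. Hence $\xi\in D_\dR(A(\eta))$.

The $t$-adic filtration on $A(\eta)\ho\bdr$ is exhaustive and separated, with graded pieces $\mathbf{C}_p\ho A(\eta\chi^j)$. By (1), the invariants of such a piece are killed by $ew+j$, which is a nonzerodivisor on $\mathbf{C}_p\langle w\rangle$. So they vanish, and $\xi=0$. This proves that $D_\dR(V)=0$.

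The nonempty subdomain $\Sp B=\{|w^p-w|=1\}$ has no $\Qp$-rational point. Therefore $ew+j$ is a unit of $B$ for every integer $j$. By (1) and induction on $k$, we have $H^i(G,B(\eta)\ho\bdr^+/t^k)=0$ for $i\in\{0,1\}$ and $k\ge1$. The long exact sequence now gives isomorphisms
\[(V_B\ho\bdr^+/t^k)^G\xrightarrow{\ \sim\ }(B\ho\bdr^+/t^k)^G=B.\]
Passing to the limit over $k$, we find that $D_\dR^+(V_B)\cong B$.
\end{proof}

\begin{remark}
The failure lies in the passage to the limit over $k$. In the example, $(V\ho\bdr^+/t^k)^G$ maps isomorphically onto an ideal of $A$, which contains $\prod_{j=0}^{k-1}(ew+j)$ by (1). These nonzero ideals decrease with $k$, and their intersection is $D_\dR^+(V)=0$. So the inverse system of periods modulo $t^k$ is not eventually constant, contrary to the assertion in \cite[\S1.2]{bell}. The example does not affect flat base change for periods modulo a fixed power of $t$.
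\end{remark}

\end{document}
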